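\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}

\title{Guarding fat regions and\\ lazy Cops and Robber in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez Hermosillo de la Maza and Mohar proved that three cops capture a robber in any planar graph if two of them may move in each turn. We study what happens with fewer moves. If a second cop may move only once every $\ell$ turns, then $O(\ell\log^2 n)$ cops suffice in every planar graph on $n$ vertices. If only one cop may move in each turn, then $O(n^{1/3}\log n)$ cops suffice. The best previous bound in both cases was $O(\sqrt n)$.
\end{abstract}

\section{Introduction}

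The game of \emph{cops and robber} goes back to Quilliot \cite{Q} and to Nowakowski and Winkler \cite{NW}. A number of cops, and then a robber, choose vertices of a connected graph $G$. The two sides then take turns, and in a turn each piece of that side may move along one edge. The cops win if one of them ever shares a vertex with the robber. Aigner and Fromme \cite{AF} showed that three cops win in every planar graph.

Let $c_k(G)$ be the least number of cops that win when at most $k$ of them may move in a turn. The case $k=1$, introduced by Offner and Ojakian \cite{OO}, is known as the \emph{lazy game}. Gonz\'alez Hermosillo de la Maza and Mohar \cite{GM} proved that $c_2(G)\le3$ for planar graphs, and Lehner and Sun \cite{LS} extended this to the torus, the Klein bottle and the projective plane.

Much less is known about $c_1$. Gao and Yang \cite{GY} found a planar graph with $c_1(G)\ge4$, and Lim \cite{Lim} found a smaller one. Bal, Bonato, Kinnersley and Pra{\l}at \cite{BBKP} showed that $c_1(G)=O(\sqrt n)$ for $n$-vertex graphs of fixed genus, by placing stationary cops on separators. Filtser, Karol, Le and Lehner \cite{FKLL} recently carried this method over to graphs with an excluded induced minor. To our knowledge no better bound was known for planar graphs; see also the survey \cite{BM}.

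In this paper we reduce the two moves per turn of \cite{GM}, first to $1+1/\ell$ and then to one. In the \emph{$\ell$-game}, two cops may move in every $\ell$th turn, and only one in all other turns. Let $c_{1+1/\ell}(G)$ be the number of cops needed in this game, so that $\ell=1$ gives $c_2(G)$. Our first main result, Theorem \ref{diam}, says that planar graphs of diameter at most $D$ satisfy
$$c_{1+1/\ell}(G)=O(\ell\log^2D)\qquad\text{and}\qquad c_1(G)=O\bigl(\sqrt D\,\log^{3/2}D\bigr).$$
The second, Theorem \ref{main}, says that planar graphs on $n$ vertices satisfy
$$c_1(G)=O(n^{1/3}\log n).$$
We prove no matching lower bounds. In particular, we do not determine how fast $c_1$ can grow on planar graphs, or whether $c_{1+1/\ell}$ is bounded on them for fixed $\ell\ge2$.

As in \cite{AF}, the cops enclose the robber by isometric paths and shrink his territory. We choose these paths so far apart that he can keep only one guard busy at a time. A second difficulty then appears. The robber can draw a guard along one path and run across to another, so that cops pile up in some places and run short in others. Restoring them takes slightly more moves than the robber spends crossing. In the $\ell$-game the extra moves cover the difference. In the lazy game, cops spaced along the paths carry a fraction $1/\ell$ of the surplus back at no cost.

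We take from \cite{GM} the wide shadow, and the observation that a guard on a path without bypaths must sometimes rest. Our subdivision of paths imitates a Whitney decomposition, and formula (\ref{drift}) is an instance of the standard device of rounding partial sums.

\subsection{Basic notation}

Graphs are finite, simple and connected. Logarithms have base $2$, and all implied constants are absolute. A \emph{round} is a turn of the robber followed by a turn of the cops, and a \emph{move} is one step of one cop.

We write $d_H$ for distance in a graph $H$. A subgraph of $H$ is \emph{isometric} if its distances agree with $d_H$. The length of a path $P$ is denoted by $|P|$, and we often identify its vertices with the integers $0,1,\dots,|P|$.

Up to and including Lemma \ref{triang}, $G$ is a plane triangulation of diameter at most $D$, and $D,\ell\ge2$ are integers. In the lazy game $\ell$ is a parameter to be chosen later. We put $\Lambda=100\ell$.

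\section{Fat regions}

A \emph{region} $R$ is a subgraph of $G$ formed by a cycle $\partial R$ and everything drawn inside it. Its vertices not on $\partial R$ are \emph{interior}. We say that $R$ \emph{splits} into $R_1$ and $R_2$ if it is cut into these two regions by a path that meets $\partial R$ only in its ends.

Two subpaths of $\partial R$ are \emph{separated in $R$} if, for every $r\ge\ell$, each of them has at most $30r$ vertices within distance $r$ of the other in $R$. A region $R$ is \emph{$m$-fat} if $\partial R$ is the union of at most $m$ edge-disjoint paths, called \emph{walls}, which have lengths between $1$ and $2D+1$, are isometric in $R$, and are pairwise separated in $R$. We write \emph{fat} for $44$-fat.

\begin{observation}\label{sep}
Let $F\subseteq R$ be regions, and let $P,Q$ be subpaths of $\partial F$ that are isometric in $R$. Then $P$ and $Q$ are separated in $F$ in each of the following cases.
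\begin{enumerate}
\item[$(i)$] They are subpaths of two paths that are separated in $R$.
\item[$(ii)$] $|P|\le\ell$.
\item[$(iii)$] Some set $Z$ of at most two vertices satisfies $d_R(p,Z)\le5\,d_F(p,q)$ for all $p\in P$ and $q\in Q$.
\end{enumerate}
Case $(iii)$ includes edge-disjoint subpaths of one isometric path of $R$.
\end{observation}

\begin{proof}
We have $d_F\ge d_R$, which gives $(i)$. A ball of radius $s$ in $R$ contains at most $2s+1$ vertices of an isometric path. The vertices to be counted lie within distance $2r$ of an end of $P$ in case $(ii)$, and within distance $6r$ of $Z$ in case $(iii)$. For the last sentence, let $Z$ consist of the ends of $P$.
\end{proof}

The next lemma makes a region smaller, at the expense of adding walls.

\begin{lemma}\label{push}
Every $36$-fat region that is not a single face splits into two $39$-fat regions.
\end{lemma}

\begin{proof}
Let $uvz$ be a face inside $R$ with $uv$ an edge of $\partial R$. If $z$ is interior, split along $uzv$. Otherwise one of $uz,vz$ is not an edge of $\partial R$, and we split along it. Take as walls the new edges and the pieces of the old walls, and apply Observation \ref{sep}.
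\end{proof}

To reduce the number of walls we would like to cut along a shortest path. That path may run close to the boundary for a long time, so we cut off one small piece at a time.

\begin{lemma}\label{sweep}
Let $R$ be $40$-fat. For some $s\ge0$ there are fat regions $R=T_0,T_1,\dots,T_s$ and $F_1,\dots,F_s$ such that $T_{i-1}$ splits into $T_i$ and $F_i$, and such that $F_1,\dots,F_s$ and $T_s$ are $36$-fat.
\end{lemma}

\begin{proof}
We may assume that $R$ has at least four walls. Write $d=d_R$, and group the walls into four consecutive paths $A_1,\dots,A_4$, each made of between one and ten walls. Every vertex of $R$ is within distance $D$ of $\partial R$. Colour it red if it is within distance $D$ of $A_1\cup A_3$, and blue otherwise. Since $R$ is a triangulated disk, the Hex lemma (see \cite{Gale}) gives a red path from $A_1$ to $A_3$ or a blue path from $A_2$ to $A_4$. Two equal or adjacent vertices of this path are within distance $D$ of opposite paths $A_i$. By symmetry, assume that $d(A_1,A_3)\le2D+1$, and let $S=x_0x_1\cdots x_L$ be a shortest $(A_1,A_3)$-path.

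Let $C^1,C^2$ be the two $(x_0,x_L)$-paths in $\partial R$. Let the \emph{side} $R^j$ consist of $S$, $C^j$ and everything between them. Then $R^1\cup R^2=R$ and $R^1\cap R^2=S$. Both sides are isometric in $R$, because $S$ is.

\smallskip
\emph{Cross-cuts.} Fix a side $j$ and put $h(t)=d(x_t,C^j)\le L$. Call an index $u$ \emph{low} if $h(v)\ge h(u)-|u-v|/2$ for all $v$. For any $t$, an index $u$ minimizing $h(u)+|u-t|/2$ is low and satisfies $h(u)\le h(t)$ and $|u-t|\le2h(t)$. Go through the low indices in order of nondecreasing $h$, and call $u$ a \emph{foot} if $|u-u'|>3h(u)$ for every foot $u'$ chosen earlier. Every index with $h=0$ is a foot, and
\begin{equation}\label{dense}
\text{every index $t$ is within $5h(t)$ of a foot.}
\end{equation}

For a foot $u$, let the \emph{cross-cut} $X_u$ be a shortest path from $x_u$ to $C^j$ in $R^j$. Let $p\in X_u$ and $k=d(p,x_u)$. For every $v$ we have $h(v)\le d(x_v,p)+h(u)-k$, so $d(x_v,p)\ge k-|u-v|/2$. We also have $d(x_v,p)\ge|u-v|-k$. Twice the first bound plus the second gives
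\begin{equation}\label{perp}
d(p,x_u)\le3\,d(p,S).
\end{equation}
For distinct feet $u,u'$ we have
\begin{equation}\label{apart}
d(X_u,X_{u'})\ge|u-u'|-h(u)-h(u')>\max\{|X_u|,|X_{u'}|\}.
\end{equation}

Thus the cross-cuts of side $j$ are disjoint paths from $S$ to $C^j$, each meeting $S$ once and $C^j$ once. Every vertex of $S\cap C^j$ is a cross-cut of length zero. By planarity the cross-cuts occur in the same order along $S$ and $C^j$. Two consecutive ones, with the parts of $S$ and $C^j$ between them, bound a region, which we call a \emph{bead}. The only exception is when both parts are the same edge, and then there is no bead.

\smallskip
\emph{Removing the beads.} List the feet of both sides, other than $0$ and $L$, in increasing order. In case of a tie, a foot whose cross-cut has length zero comes first. Starting with $R$, go through the list, and at each foot remove the bead that ends there, if there is one.

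Let $f_1,f_2$ be the last feet visited on the two sides (initially $0$), and suppose by symmetry that $f_1\le f_2$. The ordering ensures that $x_t\notin C^1$ for $f_1<t\le f_2$. Hence the remaining beads form a region $T$. It is bounded by the cross-cuts at $f_1$ and $f_2$, the path $x_{f_1}\cdots x_{f_2}$, and an arc of $\partial R$ through $x_L$. The bead ending at the next foot $u$ is split off by the path that follows $S$ from $x_{f_2}$ to $x_u$ and then follows the cross-cut. When the list is exhausted, $T$ is a bead or is split into two beads by the rest of $S$. This defines the regions $T_i$ and $F_i$.

\smallskip
\emph{Fatness.} Let $F$ be a bead or one of the regions $T\ne R$. As its walls we take its two cross-cuts, its subpath of $S$, and the pieces of old walls in its arc of $\partial R$, omitting paths of length zero. They are isometric in $R$ and have length at most $2D+1$. There are at most $30+3$ of them for a bead, and at most $41+3$ for $T$. Pieces of old walls are separated by Observation \ref{sep}. For all other pairs we use case $(iii)$ of that observation.

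Suppose first that one wall is a cross-cut $X$ of side $j$, and let $Z$ consist of its ends. Let $p\in X$, and let $q$ be on the other wall. If $q\in C^j$, then $d(p,Z)\le d(p,q)$ since $X$ is a shortest path to $C^j$. If $q\in R^{3-j}$, then every path from $p$ to $q$ meets $S$, and (\ref{perp}) applies. Otherwise $q$ is on a cross-cut of side $j$, and (\ref{apart}) applies.

It remains to compare a wall $x_f\cdots x_{f'}$ with the arc of $\partial R$. Take $Z=\{x_f,x_{f'}\}$. This wall lies between consecutive feet of side $j$, where $j$ is the side of the bead, or $j=1$ if $F=T$. So (\ref{dense}) handles all $q\in C^j$. Finally, suppose that $F=T$ and $q$ is a vertex of the arc on $C^2$. For $f_1\le t\le f_2$, every path in $T$ from $x_t$ to $q$ meets $x_{f_2}\cdots x_L$. Hence $d_T(x_t,q)\ge f_2-t\ge d(x_t,Z)$.
\end{proof}

\section{Guarding a region with wide shadows}\label{guard}

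A team of cops \emph{holds} a region $R$ if the robber is in its interior and the team follows a strategy with two properties. The robber is captured no later than the round in which he steps on $\partial R$. If he is never captured, the team leaves infinitely many permitted moves unused. These moves are \emph{spare}, and other cops may use them.

In this section $R$ is a region whose boundary consists of at most $44$ edge-disjoint isometric walls of length at most $2D+1$, and $d=d_R$. The vertices of each wall are partitioned into subpaths called \emph{cells}. The ends of cells are \emph{sites}, and the edges between consecutive cells are \emph{links}. A common end of two walls is treated separately in each. We assume the following.
\begin{enumerate}
\item[(C1)] $d(I,Q)\ge\Lambda|I|$ for every cell $I$ and every wall $Q$ other than that of $I$.
\item[(C2)] For every $r\ge\ell$, at most $10^6r$ wall vertices are within distance $r$ of another wall.
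\item[(C3)] In the lazy game, every cell is the only shortest path in $R$ between its ends.
\end{enumerate}

The \emph{shadow} of a vertex $x$ on a wall $P$ with first vertex $a$ is $\sigma_P(x)=\min\{d(a,x),|P|\}$. It changes by at most one when $x$ moves along an edge, and $|\sigma_P(x)-p|\le d(x,p)$ for all $p\in P$. The \emph{wide shadow} \cite{GM} of $x$ on a cell $I$ of $P$ is
$$S_I(x)=\{t\in I:\ |t-p|\le d(x,p)\text{ for all }p\in I\}=I\cap[\alpha,\beta],$$
where $\alpha=\max_{p\in I}(p-d(x,p))$ and $\beta=\min_{p\in I}(p+d(x,p))$. These numbers also change by at most one in each step, and $\alpha\le\sigma_P(x)\le\beta$.

We say that $x$ \emph{threatens} $I$ if $|I|\ge1$, $\sigma_P(x)\in I$ and $d(x,I)\le|I|$. By (C1), equal or adjacent vertices cannot threaten cells of different walls. In particular, a vertex threatens at most one cell.

We first describe a strategy in terms of \emph{tokens}, of which every site has a supply. The robber's position is $x$, and initially it threatens no cell. An \emph{episode} is a maximal run of rounds in which he threatens the same cell. In the first round of an episode in a cell $J$, either the shadow has just entered $J$, or $d(x,J)=|J|$ and so $S_J(x)=J$. In this round we choose the \emph{active} token as follows.
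\begin{itemize}
\item If the previous episode was also in $J$, and the shadow has not left $J$ since, the same token stays active.
\item Otherwise we activate a token at the end $u$ through which the shadow last entered $J$ (either end, if it has always been in $J$). The previously active token, if any, retires, and we create the \emph{job} of bringing it to $u$.
\end{itemize}
In both cases the active token is in $S_J(x)$. If it falls outside $S_J(x)$ later in the episode, it returns by one step towards the shadow. Such a round is \emph{forced}. All other permitted moves are \emph{free}.

This protects $\partial R$, provided there is always a cop on every site and on the active token. Indeed, suppose the robber steps from $x$ to a vertex $p$ of a cell $I$. If $p$ is not a site, then $x$ threatened $I$, so the active token is within distance one of $p$.

There are two kinds of jobs. If the retired token is on the same wall as $u$, it walks to $u$ along the wall. This is a \emph{slide}, and its \emph{length} $\lambda$ is the distance walked, possibly zero. Otherwise the token walks to an end $v$ of its cell $I$ and is then transferred to $u$. This is a \emph{jump}, of length $\lambda=d(v,u)$. By (C1), a jump satisfies
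\begin{equation}\label{long}
\lambda\ge\Lambda\max\{|I|,|J|\}\ge\Lambda .
\end{equation}

Let job $n$ be created in round $t_n$, and put $t_0=0$. The next lemma shows that the robber has to grant the cops some time in order to create a job.

\begin{lemma}\label{pay}
There are rounds $r_n$ with $t_{n-1}\le r_n\le t_n$ such that the following holds for $n\ge2$. Let $\lambda$ be the length of job $n$, and call $(r_{n-1},r_n]$ its \emph{period}.
\begin{enumerate}
\item[$(i)$] The period of a jump contains at least $(1-5/\Lambda)\lambda$ consecutive unforced rounds.
\item[$(ii)$] The period of a slide contains at least $\lambda$ unforced rounds, and at least $\lambda+1$ if the slide stays within one cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t'\ge t_{n-1}$ be the last round of the episode preceding round $t_n$. All rounds in $(t',t_n]$ are unforced. For a jump, put $r_n=t_n-|J|$. Following the robber's route gives $\lambda\le2|I|+(t_n-t')+2|J|$. By (\ref{long}) we get $r_n-t'\ge(1-5/\Lambda)\lambda$, which proves $(i)$. For a slide, let $r_n$ be the round in which the shadow last entered $J$. Then $t'<r_n\le t_n$.

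Suppose that job $n\ge2$ is a slide. Let $\phi(t)$ be the distance, at the end of round $t$, between the token activated in round $t_{n-1}$ and the shadow on its wall. Here we ignore steps made for job $n$ itself. Whichever kind job $n-1$ is, we have $\phi(t_{n-1})\le t_{n-1}-r_{n-1}$, and all rounds in $(r_{n-1},t_{n-1}]$ are unforced. Afterwards $\phi$ increases by at most one in an unforced round, and does not increase in a forced round. As $\phi(r_n)=\lambda$, the period has at least $\lambda$ unforced rounds. If the slide stays within one cell, then in round $r_n$ the shadow enters the cell of the token. So $\phi$ decreases in this unforced round, and the inequality is strict.
\end{proof}

Each job will be given a \emph{cost}, which is the number of free moves we devote to it. Some of these may be wasted, and a job of cost zero is finished at once. The \emph{class} of a job of length $\lambda\ge1$ is $\lfloor\log\lambda\rfloor$, so there are $O(\log D)$ classes. Free moves go to the unfinished jobs of smallest class, oldest first, with at most one move per job in a round. Free moves that find no job are spare.

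\begin{lemma}\label{queue}
Suppose that every job of length $\lambda$ has cost either zero or in $[\lambda/2,2\lambda]$, and has a \emph{price} in $[0,2\lambda]$, with these properties.
\begin{enumerate}
\item[$(a)$] For $n\ge2$, the price of job $n$ is at most the number of free moves in its period.
\item[$(b)$] The jobs of class $i$ created in any interval of time have total cost at most their total price plus $O(2^i)$.
\item[$(c)$] The amounts left over in $(a)$, together with the free moves in no period, have infinite total.
\end{enumerate}
Then only $O(\log D)$ jobs are unfinished at any time, and infinitely many moves are spare.
\end{lemma}

\begin{proof}
Fix a class $j$ and a round $t$, and call a job \emph{small} if its class is at most $j$. Let $t^*\le t$ be the last round, possibly $0$, after which at most one small job was unfinished. All free moves in $(t^*+1,t]$ went to small jobs. Since $r_{n-1}\ge t_{n-2}$, all but the first two jobs created in $(t^*,t]$ have their periods inside this interval, and the periods are disjoint.

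By $(a)$ and $(b)$, the remaining cost of small jobs after round $t$ is therefore $\sum_{i\le j}O(2^i)=O(2^j)$. At most two unfinished jobs of class $j$ have been started, and each of the others has cost at least $2^{j-1}$. So $O(1)$ jobs of each class are unfinished.

By $(b)$, total cost never exceeds total price by more than $O(D)$. The claim about spare moves now follows from $(c)$.
\end{proof}

Let $B=\lceil\kappa\log D\rceil$, where $\kappa$ is a sufficiently large absolute constant. A team is in \emph{standard position} if it has $B$ cops on every site. In the lazy game it must also have one more cop on every wall vertex whose number is divisible by $\ell$.

\begin{lemma}\label{holdl}
In the $\ell$-game, a team in standard position can hold $R$ if the robber is at an interior vertex that threatens no cell.
\end{lemma}

\begin{proof}
Let the tokens be the cops themselves, and carry out transfers along shortest paths. Both cost and price are $\lambda$ for a slide and $\lambda+|I|$ for a jump. By Lemma \ref{pay} and (\ref{long}), the period of a jump has at least
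$$(1+1/\ell)(1-5/\Lambda)\lambda-1\ \ge\ (1+1/\Lambda)\lambda+1\ \ge\ \lambda+|I|+1$$
free moves. Slides are paid for without using the second moves. Thus $(a)$--$(c)$ hold. Every activation after the first is compensated by a job, so each site keeps at least $B-O(\log D)\ge1$ cops.
\end{proof}

\subsection*{Saving moves in the lazy game}

Without second moves, a jump may cost slightly more than its period provides. We remedy this by letting each token stand for only $1-1/\ell$ of a cop on average.

\begin{lemma}\label{holdlazy}
In the lazy game, a team in standard position can hold $R$ if the robber is at an interior vertex that threatens no cell.
\end{lemma}

\begin{proof}
We describe the strategy as if sites never ran out of cops, and check afterwards that they do not.

\smallskip
\emph{Steps along a wall.} Let $N_t$ be the net number of token steps made so far from vertex $t$ to vertex $t+1$ of a wall. We keep the corresponding net number of cop steps equal to
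\begin{equation}\label{drift}
M_t=\Bigl\lfloor\frac t\ell\Bigr\rfloor-\Bigl\lfloor\frac{t-(\ell-1)N_t}\ell\Bigr\rfloor .
\end{equation}
A token step then requires at most one move, in the same direction, and $|M_t-(1-1/\ell)N_t|<1$.

Suppose that $t$ is not a site and carries $k$ tokens, so that $k=N_{t-1}-N_t$. Put $y=t-1-(\ell-1)N_{t-1}$. The number of cops on $t$ is
$$\Bigl\lfloor\frac t\ell\Bigr\rfloor-\Bigl\lfloor\frac{t-1}\ell\Bigr\rfloor+M_{t-1}-M_t=\Bigl\lfloor\frac{y+1+(\ell-1)k}\ell\Bigr\rfloor-\Bigl\lfloor\frac y\ell\Bigr\rfloor .$$
This is nonnegative, and it is positive if $k\ge1$. So there is a cop wherever there is a token, and the required moves are possible.

\smallskip
\emph{Slides.} When a slide is created, we \emph{omit} a link on its route if the last slide whose route contained that link went in the opposite direction. The token stops before an omitted link, and a token from its other end continues. The omitted crossings of any one link alternate in direction. Both cost and price are $\lambda-1$ if some link is omitted, and $\lambda$ otherwise. Lemma \ref{pay} gives $(a)$ for slides.

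\smallskip
\emph{Jumps.} Fix a class $i$ with $2^{i+1}>\Lambda$. Cut each wall into segments of $\lceil2^i/100\rceil$ vertices, the last possibly shorter. A segment is \emph{relevant} if it contains a site within distance $2^{i+1}$ of another wall. In each relevant segment choose one site as its \emph{depot}. By (C2), the relevant segments have $O(2^i)$ vertices in total, so there are $O(1)$ depots for this class.

Consider a jump of class $i$ from $v$ to $u$. Both sites are in relevant segments, say with depots $v^*$ and $u^*$. The \emph{return route} of the jump is $u\to u^*\to v^*\to v$. We divide it into directed \emph{legs}: the long leg $u^*\to v^*$, and short legs between consecutive sites along the two walls. The short legs have total length at most $2^i/50$. A leg is \emph{due} on every $\ell$th occasion on which it occurs in a return route of class $i$.

To perform the job, we walk the token to $v$, send one cop from $v$ to $u$, and send one cop along each leg that is due. These \emph{trips} go from site to site along shortest paths, and are not counted in (\ref{drift}). If the long leg is due, we replace the trips $v\to u$ and $u^*\to v^*$ by $v\to v^*$ and $u^*\to u$. These have the same effect and need at most $2^i/50\le\lambda-2^{i-1}$ moves.

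We may therefore define the cost as $\lambda+|I|$, plus the lengths of the short legs that are due, minus $2^{i-1}$ if the long leg is due. It lies in $[\lambda/2,2\lambda]$. The price is
$$\lambda+|I|+\frac{2^i/50-2^{i-1}}\ell\ \le\ \Bigl(1+\frac1\Lambda-\frac1{5\ell}\Bigr)\lambda\ \le\ \Bigl(1-\frac5\Lambda\Bigr)\lambda-1,$$
where we used (\ref{long}) and $\lambda<2^{i+1}$. So $(a)$ holds with at least one move left over. In any interval of time, the number of times a leg is due differs by less than one from $1/\ell$ times the number of its occurrences. Class $i$ has $O(1)$ long legs, and all its short legs together have length $O(2^i)$. This gives $(b)$.

\smallskip
\emph{Condition $(c)$.} At least one move is left over by every jump, every slide within one cell, and every slide with an omitted link. Suppose there are infinitely many jobs but only finitely many of these kinds. Then eventually all jobs are slides on one wall, each crossing a link. Forced steps never cross links, so successive crossings of a link have opposite directions. Hence links are omitted infinitely often, a contradiction.

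If there are finitely many jobs, it suffices to find infinitely many unforced rounds, and we argue as in \cite{GM}. The first round of an episode is unforced, so we may suppose that eventually all rounds are forced rounds of one episode. If $\alpha=\beta$, then $d(x,p)+d(x,q)=p-q$ for some $p,q$ in the cell, contrary to (C3). Thus $\beta\ge\alpha+1$. After a forced step upwards the token is at $\alpha$, so it cannot be forced downwards in the next round. The same holds with the directions reversed. The token would therefore move in one direction forever, which is impossible. So Lemma \ref{queue} applies.

\smallskip
\emph{Cops at a site.} Fix a site $w$ and a time. Let $f$ be the net number of token steps made into $w$ along its wall. Let $g_i$ be the number of jumps of class $i$ created with target $w$, minus the number created with source $w$, and let $g=\sum_ig_i$.

The forced steps and the routes of the jobs, taken in order of creation, form a single walk. So $|f+g|\le1$ would hold if all jobs were finished and no link were omitted. The omissions change $f$ by at most two in all, and each unfinished job changes it by at most two. Hence $|f+g|=O(\log D)$.

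The steps prescribed by (\ref{drift}) have brought a net total of $(1-1/\ell)f+O(1)$ cops to $w$. A return route reverses its jump, and only $O(1)$ legs of class $i$ are incident with $w$. So the trips of class $i$, once finished, bring $(1-1/\ell)g_i+O(1)$ cops to $w$. Each unfinished job changes this by $O(1)$. Altogether the number of cops on $w$ differs from $B$ by $O(\log D)$, and it stays positive if $\kappa$ is large enough.
\end{proof}

\section{The 1-cop-move number of planar graphs}

Put $K=\ell\log^2D$ in the $\ell$-game, and $K=(\ell\log D+D/\ell)\log D$ in the lazy game. We first explain how to apply Section \ref{guard} to a fat region $R$.

For a vertex $p$ of a wall, let $\varrho(p)\le2D+1$ be its distance in $R$ to the nearest other wall. Going along each wall, begin a cell at the first unused vertex $p$ and give it length $\lfloor\varrho(p)/(2\Lambda)\rfloor$. In the lazy game, truncate this length to $\ell$ if it is larger. The cell fits, because the end of the wall lies on another wall. Suppose that cells $I,J$ of different walls begin at $p,q$. Then $|I|,|J|\le d_R(p,q)/(2\Lambda)$, and so
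\begin{equation}\label{balls}
d_R(p',q')\ge\Lambda\max\{|I|,|J|\}\quad\text{whenever }d_R(p,p')\le|I|\text{ and }d_R(q,q')\le|J|.
\end{equation}

In the $\ell$-game, the \emph{core} $R^\circ$ is $R$ itself. In the lazy game we treat the cells one after another. We replace each by a shortest path with the same ends in the current region, chosen so that as few faces as possible remain inside. The new path avoids the other walls by (\ref{balls}), and it avoids the rest of its own wall because that wall is isometric. So the boundary remains a cycle. The final region is the core $R^\circ$, and its walls are numbered like those of $R$.

What has been removed is a union of \emph{lenses}. These are regions bounded by a subpath of a cell and a subpath of its replacement. A lens is $2$-fat by Observation \ref{sep}$(ii)$.

\begin{lemma}\label{core}
The core of a fat region satisfies {\rm(C1)--(C3)}, and its standard position uses $O(K)$ cops.
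\end{lemma}

\begin{proof}
The walls of the core are shortest paths in $R$. Condition (C1) follows from (\ref{balls}), and (C3) from the choice of the replacements. Every wall vertex of the core is within distance $\ell$, in $R$, of the old vertex with the same number. So the count in (C2) is at most $44\cdot43\cdot30(r+2\ell)\le10^6r$.

Since $R$ is fat, $O(r)$ of its wall vertices have $\varrho\le r$, for every $r\ge\ell$. Thus $O(\ell)$ cells begin at a vertex with $\varrho\le2\Lambda$. For $r\ge2\Lambda$, an untruncated cell with $r<\varrho(p)\le2r$ has at least $r/(2\Lambda)$ vertices, all with $\varrho\le3r$. So there are $O(\ell)$ such cells, and $O(\ell\log D)$ untruncated cells in all. In the lazy game there are also $O(D/\ell)$ truncated cells and $O(1+D/\ell)$ additional cops. Each cell needs at most $2B$ cops.
\end{proof}

The next lemma passes the robber from one team to another.

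\begin{lemma}\label{hand}
Suppose that a team holds a region which splits into fat regions $R_1$ and $R_2$. Using the spare moves, $O(K)$ further cops can capture the robber, or reach a position in which they alone hold $R_1$, $R_2$, or a lens of one of them.
\end{lemma}

\begin{proof}
Send two new teams to the standard positions of $R_1^\circ$ and $R_2^\circ$. If the robber is ever at an interior vertex of $R_i^\circ$ that threatens none of its cells, then Lemma \ref{holdl} or \ref{holdlazy} lets that team hold $R_i^\circ$, and hence $R_i$. Assume that this does not happen and that he is not captured.

Let $W=\partial R_1\cup\partial R_2$. We define the \emph{trace} of the robber's position $x$, a vertex of $W$, as follows.
\begin{itemize}
\item If $x\in W$, the trace is $x$.
\item If $x\in R_i^\circ$, then $x$ threatens a cell of $R_i^\circ$. This includes boundary vertices, since $x$ is not a site. The trace is the vertex of the corresponding wall of $R_i$ with the same number as the shadow.
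\item If $x$ is interior to a lens, the trace is the first vertex of the cell that produced the lens.
\end{itemize}
The first two rules agree when both apply. A step along an edge of a core moves the trace by at most one along $W$, since adjacent vertices cannot threaten different walls. Every other edge lies in a lens, and both its ends have their traces in one cell, of length at most $\ell$. So the trace moves by at most $\ell$ in each round.

To \emph{block} a vertex $p\in W$, we do the following for each wall of $R_1$ or $R_2$ containing it. We put $B$ more cops on the corresponding vertex $p^\circ$ of the core, and on each of its neighbours along the wall. In the lazy game we also occupy all vertices of the cell containing $p$ and of its replacement. Blocking a subpath of $W$ with $O(\ell)$ vertices takes $O(\ell B)=O(K)$ cops.

Suppose the trace is a blocked vertex $p$. If the robber is inside a lens, then its whole boundary is occupied, and the cops hold the lens without moving. Otherwise he is in the interior of a core, with shadow $p^\circ$. Divide the threatened cell so that $p^\circ$ becomes a cell by itself. Conditions (C1)--(C3) persist, the new sites have $B$ cops each, and no cell is threatened. So the cops can hold this core.

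It remains to force the trace onto a blocked vertex. The graph $W$ consists of three paths between two branch vertices. Block all vertices within distance $\ell$ of the branch vertices in $W$, which confines the trace to one of the three paths. Then advance a blocked stretch of $\ell$ vertices along that path, always blocking a new vertex before releasing an old one. The trace cannot jump over the stretch, so it is eventually blocked.
\end{proof}

\begin{lemma}\label{triang}
In either game, $O(K)$ cops capture the robber in the triangulation $G$.
\end{lemma}

\begin{proof}
Three cops on the outer triangle hold $G$, which is $3$-fat. Suppose that a team holds a $36$-fat region. It has an interior vertex, so it is not a single face. By Lemmas \ref{push} and \ref{hand}, the cops capture the robber or come to hold a $39$-fat region with fewer faces. Applying Lemma \ref{hand} along the sequence in Lemma \ref{sweep}, they capture him or come to hold a $36$-fat region contained in that one. The number of faces cannot decrease forever. After each application of Lemma \ref{hand} the old team is released, so twice the number of cops in that lemma suffices.
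\end{proof}

From now on $G$ is an arbitrary planar graph. We can now prove our first main result.

\begin{thm}\label{diam}
Let $D,\ell\ge2$ be integers. Every connected planar graph $G$ of diameter at most $D$ satisfies
$$c_{1+1/\ell}(G)=O(\ell\log^2D)\qquad\text{and}\qquad c_1(G)=O\bigl(\sqrt D\,\log^{3/2}D\bigr).$$
\end{thm}

\begin{proof}
For triangulations this is Lemma \ref{triang}, with $\ell=\lceil\sqrt{D/\log D}\,\rceil$ in the lazy game.

In general, we may assume that $G$ has at least three vertices and is drawn on the sphere. In each face, with boundary walk $w_1\cdots w_q$, draw $D$ nested cycles $w_1^t\cdots w_q^t$ for $1\le t\le D$. Put $w_i^0=w_i$ and join $w_i^{t-1}$ to $w_i^t$. Then put a new vertex in every face of the resulting graph, adjacent to all vertices of that face. We obtain a triangulation $G^+\supseteq G$ of diameter at most $3D+2$.

Assign to each vertex $v$ of $G^+$ a set $A(v)\subseteq V(G)$. Let $A(w_i^t)$ be the ball of radius $t$ about $w_i$ in $G$. For the vertex inside the quadrilateral $w_i^tw_{i+1}^tw_{i+1}^{t+1}w_i^{t+1}$, take $A(w_i^t)\cup A(w_{i+1}^t)$. For the vertex inside an innermost cycle, take $V(G)$, which equals $A(w_i^D)$. For adjacent $v,v'$, these definitions put every vertex of $A(v)$ within distance one of $A(v')$ in $G$.

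The cops imagine playing a winning strategy in $G^+$ against the actual robber. When an imaginary cop is at $v$, his real counterpart stays in $A(v)$. He can do so by making at most one move for each imaginary move. Since $A(v)=\{v\}$ for $v\in V(G)$, an imaginary capture is a real one.
\end{proof}

To remove the dependence on the diameter we use the decomposition theorem of Klein, Plotkin and Rao, in its planar case.

\begin{thm}[\cite{KPR}]\label{kpr}
For every planar graph $G$ on $n$ vertices and every integer $\delta\ge1$, there is a set $E'$ of $O(n/\delta)$ edges such that any two vertices in the same component of $G-E'$ are at distance $O(\delta)$ in $G$.
\end{thm}

\begin{thm}\label{main}
Every connected planar graph $G$ on $n\ge2$ vertices satisfies $c_1(G)=O(n^{1/3}\log n)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{kpr} with $\delta=\lceil n^{2/3}/\log n\rceil$, and place a stationary cop on one end of every edge of $E'$. The robber is then confined to one component of $G-E'$. This component lies in a ball of radius $O(\delta)$ in $G$, and the ball induces a connected planar graph of diameter $O(\delta)$. The remaining cops walk into this subgraph, one move at a time, and play the strategy of Theorem \ref{diam} there. The total number of cops is
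$$O\bigl(n/\delta+\sqrt\delta\,\log^{3/2}n\bigr)=O(n^{1/3}\log n).$$
\end{proof}

\end{document}
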